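# One-loop Matching for the Seesaw Model at Dimension Seven

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the complete one-loop matching of the type-I seesaw model from dimension six to dimension seven (dim-7), for arbitrary Yukawa matrices and heavy-neutrino masses. All twelve baryon-number-conserving dim-7 operators are generated (barring flavor structures and Hermitian conjugates), and five of them first appear at one loop. We give every Wilson coefficient in closed form, including its finite part, together with the $O(M^{-3})$ correction to the Weinberg operator. The results are tested against known renormalization group equations and two calculations in the broken phase.

## 1 Introduction

The type-I seesaw model [1] explains small neutrino masses by heavy right-handed neutrinos. Below their mass scale $M$ it is described by the seesaw effective field theory (SEFT). Zhang and Zhou obtained the complete one-loop SEFT up to dim-6 [2]; see also Ref. [3]. Its renormalization group equations (RGEs) and the one-loop matching of the other seesaw models are known to the same dimension [4].

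Dim-6 operators of the SEFT conserve lepton number, so the first power corrections to lepton-number-violating interactions arise at dim-7. The operator basis [5] and its one-loop RGEs [5, 6] are available, and one-loop dim-7 matching has been carried out for other models [7]. For the type-I seesaw model, however, the dim-7 coefficients are to our knowledge known only at tree level, from the work of Elgaard-Clausen and Trott [8]. The RGEs determine the logarithms at the next order but not the finite terms.

In this paper we derive the complete one-loop dim-7 Lagrangian. Together with Ref. [2], it fixes the one-loop SEFT through $O(M^{-3})$.

## 2 Matching between the ultraviolet theory and the SEFT

### 2.1 Tree level and equations of motion

We use the conventions of Ref. [2]:
$$
\mathcal L_{\rm UV}=\mathcal L_{\rm SM}+\overline{N_R}\,i\not{\partial}N_R-\left(\tfrac12\overline{N_R^c}MN_R+\bar\ell\,Y_\nu\tilde HN_R+{\rm h.c.}\right).\tag{1}
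$$
Here $M={\rm diag}(M_i)$, and the Higgs potential is $m^2\rho+\lambda\rho^2$ with $\rho=H^\dagger H$. The Standard Model (SM) Yukawa terms are $-\bar\ell Y_lHE-\bar QY_dHD-\bar QY_u\tilde HU+{\rm h.c.}$ We write $P_\mu=iD_\mu=i\partial_\mu+t^AA^A_\mu$, with the gauge couplings included in $t^A$. Then $\not{P}^2=P^2+\mathbb F$, where $\mathbb F=\frac12\sigma^{\mu\nu}F_{\mu\nu}$.

Unbarred bilinears mean $\psi\Gamma\chi\equiv\overline{\psi^c}\Gamma\chi$. For doublets, $A\circ B\equiv\epsilon_{ab}A^aB^b$. We abbreviate
$$
n=\ell\circ H,\quad y=Y_\nu^\dagger,\quad \eta=yy^\dagger,\quad X=Y_lY_l^\dagger,\quad \hat E=Y_lE,
$$
$$
z=\tfrac14(g_1^2+g_2^2),\quad w=\tfrac14g_2^2,\quad \Lambda=2\lambda-z,\quad \hbar=(4\pi)^{-2}.
$$
For a function $f$ of the diagonal matrix $L=\ln(\mu^2/M^2)$, define
$$
\kappa[f]=y^TM^{-1}fy,\qquad \omega[f]=y^\dagger M^{-2}fy,\qquad K[f]=y^TM^{-3}fy.
$$
The argument is omitted when $f=1$.

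The classical heavy field is $\mathcal N\equiv y^\dagger N_R=-\kappa^*n^c-\omega\not{P}n+\dots$, and it gives
$$
\mathcal L^{\rm tree}=\mathcal L_{\rm SM}+\left[\tfrac12\,n\kappa n+\tfrac12\,nKP^2n+{\rm h.c.}\right]+\bar n\,\omega\not{P}n.\tag{2}
$$
Redundant dim-7 operators are removed with the SM equations of motion (EOMs),
$$
\not{P}\ell=H\hat E,\qquad \not{P}E=Y_l^\dagger H^\dagger\ell,\qquad P^2H=(m^2+2\lambda\rho)H+J,\tag{3}
$$
where $J^a=\bar EY_l^\dagger\ell^a+\bar DY_d^\dagger Q^a+\bar Q^b\epsilon_{ba}Y_uU$.

The field redefinitions that bring dim-6 operators to the Warsaw basis [9] also act on the Weinberg operator. They leave the following dim-7 remainders with $\Delta L=+2$:
$$
\overline{\not{P}\ell}\;\delta\ell\to-n\kappa(\delta\ell\circ H),\qquad (P^2H)^\dagger\delta H\to-n\kappa(\ell\circ\delta H).\tag{4}
$$
The EOMs of the other fields do not contain $\kappa$.

### 2.2 The hard region

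The one-loop Lagrangian is the hard-region part of the one-loop effective action, evaluated on the classical heavy field [10]. We work in $d=4-2\varepsilon$ dimensions with anticommuting $\gamma_5$ and $\overline{\rm MS}$ subtraction.

Let $h$ and $a_\mu=a_\mu^At^A$ be the bosonic fluctuations. We choose the background 't Hooft–Feynman gauge [11], with gauge-fixing function $D^\mu a^A_\mu-i(H^\dagger t^Ah-h^\dagger t^AH)$. The quadratic bosonic Lagrangian is
$$
\begin{aligned}
\mathcal L_B={}&h^\dagger(P^2-\mathcal U)h-\left[\tfrac\Lambda2(h^\dagger H)^2-2h^\dagger a_\mu P^\mu H+{\rm h.c.}\right]\\
&-\tfrac12a^A_\mu(P^2a^\mu)^A-g_2\epsilon^{IJK}W^{I\mu\nu}a^J_\mu a^K_\nu+H^\dagger a_\mu a^\mu H,
\end{aligned}\tag{5}
$$
with $\mathcal U=m^2+2(\lambda+w)\rho+(2\lambda+z-2w)HH^\dagger$. Note that $\mathcal UH=U_0H$, where $U_0=m^2+(4\lambda+z)\rho$.

Let $\mathcal P$ exchange two doublets of hypercharge $\pm\frac12$. Then $t^A\otimes t^A=z-2w+2w\mathcal P$ for equal hypercharges, and $-z+2w\mathcal P$ for opposite ones.

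We integrate out the light fermion fluctuations first. With $S=\not{P}^{-1}$, this has three effects.

1. The heavy fluctuation acquires the source $\mathcal S=yj+(yj)^c$, where $j=\sum_rj_r$ is listed in Table 1.
2. It acquires the self-energy $\Pi=y\tilde H^\dagger(S+SHXSH^\dagger S+\dots)\tilde Hy^\dagger P_R$, plus the charge conjugate.
3. The bosonic Lagrangian gains $\mathcal L_2=-\bar s(S+S\mathcal MS+\dots)s$. Here $\mathcal M(H)$ is the SM Yukawa mass matrix, and $s=\mathcal M(h)\psi-\not{a}\psi$ for background fermions $\psi$. The lepton-doublet component of $s$ also contains $\tilde h\mathcal N$.

| Source | Boson | Lowest dimension |
|---|---|---|
| $j_1=\ell\circ h$ | $h$ | 3/2 |
| $j_2=-\tilde H^\dagger S\not{a}\ell$ | $a$ | 5/2 |
| $j_3=\tilde H^\dagger Sh\hat E$ | $h$ | 5/2 |
| $j_4=\tilde H^\dagger S\tilde h\,\mathcal N$ | $h^\dagger$ | 7/2 |
| $j_5=\tilde H^\dagger SHXS\,h^\dagger\ell$ | $h^\dagger$ | 9/2 |
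| $j_6=-\tilde H^\dagger SHS\not{a}\hat E$ | $a$ | 9/2 |

*Table 1: Sources for the heavy fluctuation. The dimension counts background fields and their derivatives. Since $\tilde H^\dagger H=0$, both $j_5$ and $j_6$ need a derivative.*

The terms we need are
$$
-\tfrac12\big\langle\bar{\mathcal S}(\not{P}-M-\Pi)^{-1}\mathcal S\big\rangle-\tfrac i2{\rm Tr}\ln(\not{P}-M-\Pi),\tag{6}
$$
where the bosons are contracted with $\mathcal L_B+\mathcal L_2$. Loops without a heavy propagator are scaleless. Loops with two factors $\bar{\mathcal S}(\cdots)\mathcal S$ give four-lepton operators that either conserve lepton number or have dimension above seven.

The heavy neutrino is a gauge singlet, so we can assign it momentum $-k$ and route all external momenta through the light lines. The only integral is then
$$
\mu^{2\varepsilon}\!\int\!\frac{d^dk}{(2\pi)^d}\frac1{(k^2-M^2)(k^2)^r}=i\hbar M^{2-2r}\mathcal A,\qquad \mathcal A=\frac1{\bar\varepsilon}+1+L.\tag{7}
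$$
At zeroth order in $\Pi$, the first term of Eq. (6) becomes
$$
\hbar\mathcal A\left\{\left(\tfrac12\langle\!\langle jj\rangle\!\rangle+{\rm h.c.}\right)-\langle\!\langle\bar j\not{k}j\rangle\!\rangle\right\}.\tag{8}
$$
Here $\langle\!\langle\cdots\rangle\!\rangle$ is $-i$ times the contraction, expanded in the background and averaged over $k$ at $k^2=1$. Powers of $M$ follow from dimensional analysis. The two terms carry flavor factors $y^T\cdots y$ and $y^\dagger\cdots y$, respectively.

The averages are $k^\mu k^\nu\to g^{\mu\nu}/d$ and $\not{k}\gamma^\mu\not{k}\to c\gamma^\mu$, with $c=(2-d)/d$. Subtraction amounts to $\mathcal A(r_0+r_1\varepsilon)\to r_0(1+L)+r_1$. Three combinations recur:
$$
\tfrac{d-2}d\mathcal A\to f_1=\tfrac{1+2L}4,\quad \tfrac2d\mathcal A\to f_3=\tfrac{3+2L}4,\quad (\Lambda+dz)\mathcal A\to f_5=2\lambda(1+L)+z(1+3L).
$$
Integrals with two heavy masses follow from Eq. (7) by partial fractions. They involve
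$$
\Delta_{ij}[f]=\frac{f(M_i^2)-f(M_j^2)}{M_i^2-M_j^2},\qquad \Delta'_{ij}[f]=\frac{\partial\Delta_{ij}[f]}{\partial M_i^2},
$$
where the equal-mass limit is taken after differentiating.

Write $(rs)$ for the term $j_rj_s$ in Eq. (8), and $(\bar rs)$ for $\bar j_rj_s$. The contractions $hh^\dagger$ and $aa$ add no dimension. The contractions $hh$ and $ha$ add two, as does $\Pi$, while $\mathcal L_2$ adds at least three. Up to conjugation, Table 1 therefore leaves
$$
(11),(12),(13),(14),(15),(22),(23),(26),(35);\qquad(\bar11),(\bar12),(\bar13),(\bar22),(\bar41).\tag{9}
$$
The other pairs of dimension at most seven, including those with longer sources, are odd in $k$ or proportional to $H\circ H=0$. The one exception is $(\bar33)$, a dim-6 term whose reduction needs only the EOM of $E$.

## 3 Complete one-loop structure of the SEFT at dimension seven

### 3.1 Operators and Wilson coefficients

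| Operator | Definition | In the basis of Ref. [6] | First order |
|---|---|---|---|
| $O_H$ | $\rho\,n_\alpha n_\beta$ | $\mathcal O_{\ell H}$ | tree |
| $O_e$ | $(n_\alpha\gamma^\mu E_\beta)(H\circ P_\mu H)$ | $\mathcal O_{\ell eHD}$ | tree |
| $O_1$ | $(\ell_\alpha\circ P_\mu\ell_\beta)(H\circ P^\mu H)$ | $-\mathcal O_{\ell HD1}$ | loop |
| $O_2$ | $n_\alpha(P_\mu\ell_\beta\circ P^\mu H)$ | $-\mathcal O_{\ell HD2}$ | tree |
| $O_B$ | $\frac{g_1}4n_\alpha\sigma^{\mu\nu}n_\beta B_{\mu\nu}$ | $\frac{g_1}4\mathcal O_{\ell HB}$ | loop |
| $O_W$ | $\frac{g_2}4n_\alpha\sigma^{\mu\nu}(\tau^I\ell_\beta\circ H)W^I_{\mu\nu}$ | $-\frac{g_2}4\mathcal O_{\ell HW}$ | tree |
| $O_{Se}$ | $\epsilon_{ab}(n_\alpha\ell^a_\beta)(\bar E_r\ell^b_s)$ | $-\mathcal O^{rs\beta\alpha}_{\bar e\ell\ell\ell H}$ | tree |
| $O_{Su}$ | $(n_\alpha\ell^a_\beta)(\bar Q^a_rU_s)$ | $\mathcal O^{rs\beta\alpha}_{\bar qu\ell\ell H}$ | tree |
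| $O_{Sd}$ | $\epsilon_{ab}(n_\alpha\ell^a_\beta)(\bar D_rQ^b_s)$ | Fierz of $\mathcal O_{\bar d\ell q\ell H1,2}$ | tree |
| $O_{Td}$ | $\epsilon_{ab}(n_\alpha\sigma^{\mu\nu}\ell^a_\beta)(\bar D_r\sigma_{\mu\nu}Q^b_s)$ | Fierz of $\mathcal O_{\bar d\ell q\ell H1,2}$ | loop |
| $O_V$ | $(n_\alpha\gamma_\mu E_\beta)(\bar D_r\gamma^\mu U_s)$ | Fierz of $\mathcal O_{\bar d\ell ueH}$ | loop |
| $O_D$ | $(\ell_\alpha\circ P_\mu\ell_\beta)(\bar D_r\gamma^\mu U_s)$ | $\mathcal O^{rs\alpha\beta}_{\bar du\ell\ell D}$ | loop |

*Table 2: Dim-7 operators of the SEFT. The operators $O_1$ and $O_2$ are symmetrized in flavor.*

In the basis of Table 2, no spinor Fierz identity is needed at tree level. Evanescent operators are defined by the four-dimensional identities without $O(\varepsilon)$ terms, and their matrix elements are subtracted. Replacing $O_{Sd}$ by its Fierz transform is a change of scheme and requires the usual finite shift [12].

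We treat the effective Higgs mass parameter as light. Through $O(M^{-3})$, the lepton-number-violating part of the one-loop SEFT is
$$
\mathcal L_{\rm SEFT}\supset\tfrac12\,nC_5n+\sum_iC_iO_i+{\rm h.c.},\tag{10}
$$
with the dim-6 part in the Warsaw basis.

Superscripts $S$ and $A$ denote $(B\pm B^T)/2$ for a matrix $B$. Put $Z_H=2\,{\rm tr}(\eta f_1)$, $Z_\ell=y^\dagger f_3y$ and $\tau={\rm tr}\,\omega$. The threshold-corrected couplings, to the order needed, are
$$
\begin{aligned}
\hat m^2&=m^2+\hbar\{2\,{\rm tr}[\eta M^2(1+L)]-Z_Hm^2\},\\
\hat\lambda&=\lambda+\hbar\Big\{\sum_{ij}\big(|\eta_{ij}|^2\Delta_{ij}[M^2(1+L)]+M_iM_j\,{\rm Re}(\eta_{ij}^2)\Delta_{ij}[L]\big)-2\lambda Z_H\Big\},\\
\hat Y_l&=Y_l+\hbar\{y^\dagger(1+L)y-\tfrac12(Z_H+Z_\ell)\}Y_l,\qquad \hat Y_{u,d}=(1-\tfrac\hbar2Z_H)Y_{u,d},\\
\hat\kappa&=\kappa+\hbar\{\kappa[f_5]-Z_H\kappa-(\kappa Z_\ell)^S\},\\
\hat\omega&=\omega-\hbar\{Z_H\omega+\tfrac12(Z_\ell\omega+\omega Z_\ell)+\kappa^*\kappa[f_1]+\kappa[f_1]^*\kappa\},\\
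\hat K&=K-\hbar\{Z_HK+(KZ_\ell+2\kappa[f_1]\omega)^S\}.
\end{aligned}\tag{11}
$$

The **two-fermion coefficients** are
$$
\begin{aligned}
C_5={}&\hat\kappa+\hat m^2\hat K+2\hbar\hat m^2\left\{K[2\lambda(1+L)+z(4+3L)]-\kappa\,\omega[f_3]-\tfrac\tau3\kappa\right\}^S,\\
C_H={}&\hat\lambda\hat K-\tfrac12(\hat\kappa\hat\omega)^S+\hbar\Big\{K[8\lambda^2(1+L)+2\lambda z(4+3L)+z^2(1+3L)]\\
&-\lambda\kappa\,\omega[5+4L]+y^T\mathcal Vy-\kappa y^\dagger\mathcal Wy+\tfrac12\kappa\kappa^*\kappa-\left(\xi+\tfrac23\lambda\tau\right)\kappa\Big\}^S,\\
C_e={}&-\tfrac12\hat K\hat Y_l+\hbar\Big\{K\big[2w-\lambda(\tfrac32+L)-z(\tfrac74+\tfrac52L)\big]\\
&+\tfrac12KX+X^TK[\tfrac14-\tfrac12L]-\tfrac16\kappa\omega\Big\}Y_l,\\
C_1={}&-\hbar\left\{K\big[\lambda(\tfrac32+L)+z(\tfrac{13}4+\tfrac{11}2L)+8w\big]+(KX)^S\right\},\\
C_2={}&\hat K+\hbar K\big[\lambda(3+2L)+z(\tfrac{21}2+11L)\big],\\
C_W={}&-\tfrac12\hat K-\hbar\left\{K\big[\lambda(\tfrac52+L)+z(\tfrac34-\tfrac12L)+w(4+8L)\big]+2(K[f_1]X)^S-\tfrac16\kappa\omega\right\},\\
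C_B={}&-\tfrac\hbar6(\kappa\omega)^A,
\end{aligned}\tag{12}
$$
where
$$
\begin{aligned}
\mathcal V_{ij}&=M_i\eta_{ij}\Delta_{ij}[f_5/M^2],\\
\mathcal W_{ij}&=\tfrac12M_iM_j\eta^*_{ij}\Delta_{ij}[f_1/M^2]-\tfrac12M_i(M_i\eta_{ij}+M_j\eta^*_{ij})\Delta'_{ij}[L],\\
\xi&=\zeta+{\rm tr}(\omega[f_1]X)-\tfrac w9{\rm tr}\,\omega[5+6L],\\
\zeta&=\sum_{ij}\left\{\tfrac12|\eta_{ij}|^2\Delta_{ij}[L]+M_iM_j\left({\rm Re}(\eta_{ij}^2)\Delta_{ij}[f_1/M^2]-\tfrac i2{\rm Im}(\eta_{ij}^2)\Delta'_{ij}[L]\right)\right\}.
\end{aligned}\tag{13}
$$

For the **four-fermion coefficients**, let $(A\otimes B)^{\alpha\beta rs}=A_{\alpha\beta}B_{rs}$ and
$$
\Xi=\tfrac12\hat K+\hbar\left\{zK[4+3L]+2(K[f_3]X)^A-\tfrac\tau3\kappa\right\}.
$$
Then
$$
\begin{aligned}
C_{Su}={}&\Xi\otimes\hat Y_u+\hbar K[1+L]\otimes Y_uY_u^\dagger Y_u,\\
C_{Sd}={}&\Xi\otimes\hat Y_d^\dagger+\hbar K[1+L]\otimes Y_d^\dagger Y_dY_d^\dagger,\\
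C_{Se}^{\alpha\beta rs}={}&\left(\Xi\otimes\hat Y_l^\dagger+\hbar K[1+L]\otimes Y_l^\dagger X+\tfrac\hbar2\kappa\otimes Y_l^\dagger\omega\right)^{\alpha\beta rs}\\
&+6\hbar z\left(2K[f_3]_{\alpha s}(Y_l^\dagger)_{r\beta}-K[f_3]_{\alpha\beta}(Y_l^\dagger)_{rs}\right),\\
C_{Td}={}&\tfrac\hbar{24}(g_1^2+9g_2^2)K[f_3]\otimes Y_d^\dagger,\\
C_V={}&\hbar\,(K[f_3]Y_l)\otimes Y_d^\dagger Y_u,\\
C_D={}&-\hbar K[\tfrac54+\tfrac12L]\otimes Y_d^\dagger Y_u.
\end{aligned}\tag{14}
$$

Equation (12) implies $C_B+C_W^A=0$. This combination multiplies the neutrino–photon dipole, so the neutrino transition moments receive no one-loop threshold contribution at this order. This is expected in the broken phase, where no one-loop diagram for that vertex contains both a heavy neutrino and a charged particle.

### 3.2 Derivation

We omit the overall factor $\hbar$ and drop terms of $O(\varepsilon^2)$.

**(a) Reduction identities.** A Dirac and derivative structure $\Gamma$ stands for the operator $(\ell_\alpha\circ H_3)\Gamma(\ell_\beta\circ H_4)$. The symbols $p_1,\dots,p_4$ denote $P$ acting on $\ell_\alpha,\ell_\beta,H_3,H_4$. A prime exchanges the labels 3 and 4. By the Schouten identity, $(\ell_\alpha\circ\Gamma\ell_\beta)(H_3\circ H_4)=\Gamma-\Gamma'$.

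Define $x_i=p_i^2$, $x_\ell=x_1+x_2$, $x_H=x_3+x_4$ and $\Sigma=x_\ell+x_H$. Let $s,t,u$ be $(p_1+p_2)^2$, $(p_1+p_3)^2$, $(p_1+p_4)^2$. Let $\hat O_e$ be $O_e$ with $E\to\hat E$, and set
$$
O_F=O_W-O_B,\qquad O_J=n_\alpha(\ell_\beta\circ J),\qquad R=(m^2+2\lambda\rho)n_\alpha n_\beta+O_J.
$$
Integration by parts and Eq. (3) give, in $d$ dimensions,
$$
\begin{gathered}
x_4=x_3^T=R,\qquad x_2=x_1^T=-\hat O_e-O_F,\qquad \mathbb F_4=-\mathbb F_3^T=-O_F,\\
t=2O_2+\tfrac12\Sigma,\qquad u=t-2O_1,\qquad s=2O_1-4O_2,\\
\not{p}_4\not{p}_2=\hat O_e,\qquad \not{p}_1\not{p}_3=\hat O_e^T,\qquad \not{p}_3\not{p}_2=\not{p}_1\not{p}_4=0,\qquad \not{p}_3\not{p}_4=-t.
\end{gathered}\tag{15}
$$
Here $T$ transposes the flavor indices.

The dim-7 term of Eq. (2) is therefore $\frac12Kt=K[O_2+\frac12(R-\hat O_e-O_W)]$. The dim-6 term equals Warsaw operators plus $\frac12(\overline{\not{P}\ell}\,\tilde H\omega n+{\rm h.c.})$, which leaves $-\frac12\kappa\omega\,O_H$ by Eq. (4). We perform these two reductions last, after normalizing the fields by Hermitian rescalings. They produce the terms with hatted couplings outside the braces in Eqs. (12) and (14).

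**(b) Terms proportional to $K[\mathcal A]$.** The lepton propagator next to the right heavy-neutrino vertex is $-(\not{k}+\not{p}_4)^{-1}$. On the left, transposition gives $-(\not{k}-\not{p}_3)^{-1}$ and reverses the sign of each gauge vertex. With $q=p_2+p_4$, Eq. (5) yields
$$
\begin{aligned}
(11)&=\frac{\Lambda/2}{[(k-p_1)^2-U_0][(k+p_2)^2-U_0]}-2z\,p_3\!\cdot\!p_4\\
&\to\tfrac\Lambda2\left[1+2U_0+(\tfrac4d-1)x_\ell-\tfrac4d\,p_1\!\cdot\!p_2\right]-2z\,p_3\!\cdot\!p_4,\\
(12)&=2\left[(2w-z)B-2wB'\right],\qquad B=\frac{(\not{k}+\not{p}_4)^{-1}\not{p}_3}{(k-p_1)^2(k+q)^2},\\
(22)&=\tfrac12\left[(z-2w)G+2wG'\right]+dz^2\rho-8wO_W,\\
G&=\frac{\gamma^\mu(\not{k}-\not{p}_3)^{-1}(\not{k}+\not{p}_4)^{-1}\gamma_\mu}{(k+q)^2}.
\end{aligned}\tag{16}
$$
The last term of $(11)$ comes from two $h$–$a$ mixing vertices. The last two terms of $(22)$ are the mass and field-strength insertions in the gauge propagator. For the latter we used $\epsilon^{IJK}\tau^J\otimes\tau^K=i(\tau^I\otimes1-1\otimes\tau^I)\mathcal P$.

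Averaging gives $dB=[(d-4)\not{p}_4+2\not{p}_1-2\not{p}_2]\not{p}_3$ and $G=d+\gamma^\mu I\gamma_\mu$, where
$$
\begin{aligned}
I={}&c(x_H+\mathbb F_3-\mathbb F_4)-\tfrac1d\left[4p_3\!\cdot\!p_4+(d-4)\not{p}_3\not{p}_4\right]\\
&-\tfrac2d\left[\not{q}\not{p}_3+\not{p}_4(\not{p}_1+\not{p}_3)\right]+(\tfrac4d-1)t.
\end{aligned}
$$
The sign of $\mathbb F_4$ reflects the reversed order of the derivatives moved onto $H_4$. The outer gamma matrices multiply the scalar part of $I$ by $d$ and its tensor part by $d-4$. For symmetric flavor, Eq. (15) then gives
$$
\begin{aligned}
dB&=2\hat O_e-2u+\Sigma-2\varepsilon(s+t-x_H),\\
dB'&=2\hat O_e-2t+\Sigma+2\varepsilon t,\\
G&=d+x_H-x_\ell-2s+2t+\varepsilon(\tfrac12\Sigma+s+3t+2O_W),\\
G'&=G-(4+6\varepsilon)O_1+2\varepsilon\hat O_e.
\end{aligned}
$$

In the terms with an external $E$, the derivative must act inside $H\circ H$. They are
$$
\begin{aligned}
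(13)&=\Lambda(c+\tfrac2d)\hat O_e,\\
(23)&=2(t^A\ell\circ H)\gamma^\mu\hat E\,(t^AP_\mu H\circ H)=2(z-2w)\hat O_e,\\
(26)&=\tfrac12g_1^2\,n\gamma^\mu\gamma^\nu\gamma_\mu\hat E\,(H\circ P_\nu H)=2(2-d)(z-w)\hat O_e.
\end{aligned}
$$
The sum of all six terms is
$$
\begin{aligned}
&\left[\tfrac12(\Lambda+dz)+\Lambda U_0+dz^2\rho\right]nn+(4+\varepsilon)zR\\
&-\left[(\tfrac12+\tfrac\varepsilon4)\Lambda+(6-2\varepsilon)z+8\varepsilon w\right]O_1+\left[(1+\tfrac\varepsilon2)\Lambda+12z\right]O_2\\
&-\left[(\tfrac12+\tfrac\varepsilon4)\Lambda+(3-\tfrac\varepsilon2)z-2\varepsilon w\right]\hat O_e-\left[(\tfrac12+\tfrac{3\varepsilon}4)\Lambda+2\varepsilon z+(8-4\varepsilon)w\right]O_W.
\end{aligned}\tag{17}
$$
Its leading term gives $\kappa[f_5]$ in $\hat\kappa$.

**(c) Terms proportional to $K[\mathcal A]X$.** With $p_{34}=p_3+p_4$, we have $(15)=\Gamma-\Gamma'$, where
$$
\Gamma=\frac{(\not{k}+\not{p}_4)^{-1}(\not{k}+\not{p}_{34})^{-1}}{(k-p_1)^2}\to\tfrac1d\left[4p_4\!\cdot\!p_{34}+(d-4)\not{p}_4\not{p}_{34}-2\not{p}_1\not{p}_4\right]+c(x_4-\mathbb F_4).
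$$
Terms that cancel in $\Gamma-\Gamma'$ have been dropped. Also $(35)=\hat E_\alpha\gamma^\mu n_\beta(H\circ P_\mu H)=-\hat O_e^T$. By Eq. (15), the sum is
$$
\tfrac2d(O_J-O_J^T)-\varepsilon O_1+\tfrac\varepsilon2\hat O_e-(\tfrac12-\tfrac{3\varepsilon}4)\hat O_e^T-(\tfrac12-\tfrac\varepsilon4)(O_W+O_W^T).\tag{18}
$$

**(d) Terms with the heavy background.** The flavor factor of $(14)$ is $\kappa[\mathcal A]$. Using the full EOM $\tilde H^\dagger\not{P}\ell=\rho\mathcal N$,
$$
(14)=-\mathcal N\frac{(\not{k}-\not{p}_4)^{-1}}{(k+p_2)^2}(\ell\circ H_4)\to\tfrac{d-2}d\,\mathcal N\not{P}n+\tfrac{4-d}d\,\rho\,\mathcal N\mathcal N.\tag{19}
$$
On inserting $\mathcal N$, the first term and its conjugate give the $\kappa[f_1]$ terms of $\hat\omega$ and $\hat K$. The conjugate of the second gives $\frac12\kappa\kappa^*\kappa\,O_H$. The remaining background term needs no momentum expansion:
$$
(\bar41)=\Lambda\rho\,\bar{\mathcal N}\omega[\mathcal A]n\to-\Lambda\kappa\,\omega[1+L]\,O_H.\tag{20}
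$$

**(e) Lepton-number-conserving bilinears.** Below, $\simeq$ omits terms that leave no dim-7 remainder. First,
$$
(\bar11)=-\mathcal A\,\bar\ell\not{k}\,[(k+P)^2-\tilde{\mathcal U}]^{-1}\ell,
$$
where $\tilde{\mathcal U}$ is $\mathcal U$ with $H\to\tilde H$. Its dim-4 part gives $Z_\ell$. Since $P_\mu\not{P}P^\mu\simeq\frac12\{\not{P},P^2\}$, its dim-6 part is
$$
\mathcal A\left[\tfrac{12}{d(d+2)}-\tfrac2d\right]\bar\ell\{\not{P},P^2\}\ell+\tfrac2d\mathcal A\,\bar\ell\{\not{P},\tilde{\mathcal U}\}\ell\;\to\;\tfrac16\kappa\omega(2\hat O_e+O_F)-\kappa\,\omega[f_3]\,U_0\,nn.\tag{21}
$$
The last step uses $\{\not{P},P^2\}=2\not{P}^3-\{\not{P},\mathbb F\}$ and Eqs. (3) and (4).

The term $(\bar12)=-2\mathcal A\,\bar\ell t^A(\not{P}\tilde H)\tilde H^\dagger t^A\ell$ combines with its conjugate into Warsaw operators. In $(\bar22)$, the first-order Dirac structure is $\gamma^\mu[c(\not{p}_3-\not{p}_4)-\frac2d\not{q}]\gamma_\mu$. The combination $p_3-p_4$ gives Warsaw operators, so
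$$
(\bar22)\simeq\tfrac{d-2}d\mathcal A\,\bar\ell\{\not{P},t^A\tilde H\tilde H^\dagger t^A\}\ell\to-z\kappa\,\omega[f_1]\,O_H.\tag{22}
$$
The $O_H$ terms of Eqs. (20)–(22) add up to $-\lambda\kappa\,\omega[5+4L]$.

Finally, with $p'=p_H+p_E$,
$$
(\bar13)=-\mathcal A\,\bar\ell\left[1+c(p_H^2-\mathbb F_H)+\tfrac2d\not{p}_H\not{p}'+(\tfrac4d-1)p'^2\right]H\hat E.\tag{23}
$$
The first term corrects $Y_l$. In the others we use $\not{p}_H\not{p}'=p'^2+p_H^2-p_E^2-\not{p}'\not{p}_H$. The $p_E^2$ term leaves no remainder because $\tilde H^\dagger H=0$. Including the conjugate, the rest becomes
$$
-\tfrac12\left[\bar\ell\,\omega(P^2H)\hat E+\overline{\not{P}\ell}\,\omega(\not{P}H)\hat E\right]+{\rm h.c.}\to-\tfrac12\kappa\omega\,\hat O_e+\tfrac12(\kappa\otimes Y_l^\dagger\omega)O_{Se}.\tag{24}
$$

**(f) Insertions of $\Pi$.** Let $d_i=k^2-M_i^2$. Without derivatives, $\Pi=\rho\,\not{k}^{-1}(\eta P_R+\eta^*P_L)$. It shifts the chirality-flipping heavy propagator by $\rho(M_i\eta_{ij}+\eta^*_{ij}M_j)/(d_id_j)$. Multiplying by the leading correlator $(\Lambda+dz)\,nn/k^4$ and integrating gives $y^T\mathcal Vy\,O_H$.

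In $(\bar11)$, let the lepton momenta be $p$ (incoming) and $p'$ (outgoing). Up to a Higgs current, which gives Warsaw operators, $\Pi$ is evaluated at $k+(p+p')/2$. The coefficient of $\rho\,\overline{\not{P}\ell}\,y^\dagger(\cdots)y\ell$ is then
$$
-i\int_k\frac1{k^2d_id_j}\left[\eta_{ij}\left(\frac12-\frac2d\frac{k^2}{d_i}\right)+M_iM_j\eta^*_{ij}\left(\frac{d-2}{2dk^2}-\frac2d\frac1{d_i}\right)\right]\to\mathcal W_{ij}.\tag{25}
$$
Equation (4) turns this into $-\kappa y^\dagger\mathcal Wy\,O_H$.

**(g) Closed fermion loops.** At first order in $\Pi$ and zeroth order in $X$, the trace in Eq. (6) is
$$
-\sum_i\eta_{ii}\mathcal A_i\,H^\dagger{\rm tr}_2[\not{k}(\not{k}+\not{P})^{-1}]H,\qquad {\rm tr}_2\,1=2.
$$
Orders $P^0$ and $P^2$ give the mass correction and $Z_H$. At order $P^4$, the averaged trace is
$$
2\left[\frac{8(T_1+T_2+T_3)}{d(d+2)}+(1-\tfrac4d)(T_1+T_3)-T_2\right],
$$
where $T_1=P^4$, $T_2=P_\mu P_\nu P^\mu P^\nu$ and $T_3=P_\mu P^2P^\mu$. Up to terms quadratic in $F$, we have $T_2=T_3=T_1+\frac12\{D^\mu F_{\mu\nu},P^\nu\}$. The dim-6 part is thus
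$$
\tfrac\tau3|P^2H|^2+\tfrac1{18}{\rm tr}\,\omega[5+6L]\;H^\dagger\{D^\mu F_{\mu\nu},P^\nu\}H+2\,{\rm tr}(\omega[f_1]X)\,|H\circ PH|^2.\tag{26}
$$
The last term comes from the $X$ term of $\Pi$, using $\tilde H^\dagger SH\to-\not{k}(\tilde H^\dagger\not{P}H)\not{k}$.

The first term of Eq. (26) leaves $-\frac\tau3\kappa R$. For the others, the gauge EOM and the SU(2) identities give
$$
H^\dagger\{D^\mu F_{\mu\nu},P^\nu\}H\simeq-4w\rho|PH|^2,\qquad |H\circ PH|^2\simeq\rho|PH|^2\simeq\tfrac12\rho(P^2H)^\dagger H+{\rm h.c.}
$$

At second order in $\Pi$, the term without derivatives gives the sum in $\hat\lambda$. For the derivative terms, let $p_a$ and $p_b$ act on $H^\dagger$ and $H$ in one insertion. Put $\delta=(p_a-p_b)/2$ and $k_\pm=k\pm(p_a+p_b)/2$. The terms outside the Warsaw basis are the $\delta$-dependent terms of
$$
\frac i2\rho^2\sum_{ij}\int_k\frac{{\rm tr}_2\left[|\eta_{ij}|^2\not{k}_+(S_++S_-)\not{k}_-S_0+M_iM_j(\eta_{ij}^2S_++\eta_{ij}^{*2}S_-)S_0\right]}{(k_+^2-M_i^2)(k_-^2-M_j^2)},
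$$
where $S_\pm=(\not{k}\pm\not{\delta})^{-1}$ and $S_0=\not{k}^{-1}$. At fixed $(p_a+p_b)^2$, both $\delta^2$ and $\delta\cdot(p_a+p_b)$ contain $p_a^2/2$. The coefficient of $\rho(P^2H)^\dagger H$ is therefore
$$
i\sum_{ij}\int_k\frac1{k^2d_id_j}\left[c|\eta_{ij}|^2+c\frac{M_iM_j}{k^2}{\rm Re}(\eta_{ij}^2)+\frac idM_iM_j\,{\rm Im}(\eta_{ij}^2)\left(\frac1{d_i}-\frac1{d_j}\right)\right]\to\zeta.\tag{27}
$$
Its imaginary part is a CP-odd Higgs interaction of the kind studied in Ref. [13]. Adding the contributions from Eq. (26) turns $\zeta$ into $\xi$, and Eq. (4) gives $-\xi\kappa\,O_H$.

**(h) Four-fermion terms.** These come from one insertion of $\mathcal L_2$ and carry the factor $K[\mathcal A]$. The relevant part of $\mathcal L_2$ is
$$
\begin{aligned}
&-\bar DY_d^\dagger\,h^\dagger S\tilde h\,Y_uU-(h^\dagger H)(h^\dagger J_3)\\
&+h^\dagger a^A_\mu\,\bar\psi_1\left[k^\mu(t_2+t_{\bar1})^A-i\sigma^{\nu\mu}k_\nu(t_2-t_{\bar1})^A\right]\psi_2.
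\end{aligned}\tag{28}
$$
Here $J_3$ is $J$ with each Yukawa matrix $Y$ replaced by $YY^\dagger Y$. The last term is summed over the bilinears $\bar\psi_1\psi_2$ in $J$, and $t_{\bar1}$ acts on $\bar\psi_1$.

Inserting the first term into $(11)$ gives
$$
(\ell_\alpha\circ\ell_\beta)\frac{\bar DY_d^\dagger Y_u(\not{k}+\not{p}_2+\not{p}_U)^{-1}U}{(k-p_1)^2(k+p_2)^2}\to\frac{d-6}d\,(Y_d^\dagger Y_u)\,O_D.
$$
Flavor symmetry removes $p_U$ and sets $p_1\to-p_2$. Inserting the same term into $(13)$ gives $\frac2d(n\gamma_\mu\hat E)(\bar D\gamma^\mu Y_d^\dagger Y_uU)$. These are the contributions to $C_D$ and $C_V$.

The second term of Eq. (28), inserted into $(11)$, gives $n(\ell\circ J_3)$.

The third term enters $(12)$. By the relations for $t^A\otimes t^A$, it gives
$$
-zO_J+\tfrac1d\left(3w+\tfrac1{12}g_1^2\right)Y_d^\dagger O_{Td}+\tfrac{3z}d\,Y_l^\dagger O_{Te},\tag{29}
$$
where $O_{Te}$ is the leptonic analogue of $O_{Td}$. The up-quark tensor structure has opposite chiralities in its two bilinears and is evanescent. The Fierz identity $O_{Te}^{\alpha\beta rs}=8O_{Se}^{\alpha sr\beta}-4O_{Se}^{\alpha\beta rs}$ eliminates $O_{Te}$.

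This exhausts Eqs. (6) and (9). Adding the contributions (a)–(h) and subtracting the poles gives Eqs. (11)–(14).

### 3.3 Cross-checks

**Dim-6 dipoles.** The field-strength terms in Eqs. (21) and (23) are $-\frac16(\mathbb F_H+\mathbb F_E)$ and $\mathbb F_H+\frac12\mathbb F_E$. Their sum gives $C_{eB}=\hbar g_1\omega Y_l/24$ and $C_{eW}=5\hbar g_2\omega Y_l/24$, in agreement with Ref. [2].

**Scale dependence.** Consider the gauge and $\lambda$ terms at order $Y_\nu^2$, and let a dot denote $16\pi^2\,d/d\ln\mu$. In the full theory $\dot K=-\frac32(g_1^2+3g_2^2)K$. With the SM running of $\lambda$ and $Y_l$, Eq. (12) gives
$$
\begin{aligned}
\dot C_1&=-(2\lambda+11z)K,\qquad \dot C_2=(4\lambda+4g_1^2+g_2^2)K,\\
\dot C_e&=\tfrac18(11g_1^2+17g_2^2-16\lambda)KY_l,\\
\dot C_H&=\left[40\lambda^2-\tfrac32\lambda(g_1^2+7g_2^2)+\tfrac34(g_1^4+2g_1^2g_2^2+2g_2^4)\right]K.
\end{aligned}
$$
These agree with Eqs. (9)–(11) of Ref. [6], evaluated on the tree-level coefficients.

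We also find $\dot C_W=-\frac12(4\lambda-2g_1^2+3g_2^2)K$. This agrees with Eq. (12) of Ref. [6] if the factor $g_2$ relating $O_W$ to $\mathcal O_{\ell HW}$ is held fixed. Taken literally, that equation differs from ours by the running of this factor. The next check tests $C_W$ independently.

**The $W\nu e$ vertex.** For one generation and at order $Y_\nu^2$, we recomputed the hard part of the on-shell $\Delta L=2$ vertex in the broken phase, in unitary gauge. Write it as
$$
\tfrac{g_2}{\sqrt2}\,\hbar K\mathcal A\;\nu\left(F_1\,p_e\!\cdot\!W+F_2\not{W}\not{p}_e\right)e_L.
$$
The three classes of diagrams give Table 3.

| Diagrams | $F_1$ | $F_2$ |
|---|---|---|
| $h$ or $Z$ exchange | $(1+\frac\varepsilon2)(m_e^2-M_Z^2+2M_W^2)$ | $\frac{2-\varepsilon}8m_h^2+\frac{14-11\varepsilon}8M_Z^2-(2-\varepsilon)M_W^2-\frac{2+\varepsilon}4m_e^2$ |
| $hWW$ or $ZWW$ vertex | $\frac{2+3\varepsilon}4m_h^2+\frac{2-\varepsilon}4M_Z^2+(4+2\varepsilon)M_W^2$ | $-\frac{2+\varepsilon}8m_h^2-\frac{2-3\varepsilon}8M_Z^2-2M_W^2$ |
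| $W$ exchange | $(1+\frac\varepsilon2)(m_e^2+2M_W^2)$ | $-\frac\varepsilon2m_e^2$ |

*Table 3: Hard part of the $W\nu e$ vertex. A two-propagator term that cancels between the last two rows is omitted.*

The effective theory predicts $F_1=-\rho(2c_1+c_2+2c_W)$ and $F_2=\rho(c_W-c_e)$. Here $c_i$ are the summed coefficients of $O_1,O_2,O_W,\hat O_e$ in Eqs. (17) and (18). With $m_h^2=4\lambda\rho$, $M_Z^2=2z\rho$, $M_W^2=2w\rho$ and $m_e^2=X\rho$, both calculations give
$$
\begin{aligned}
F_1&=\tfrac{2+3\varepsilon}4(m_h^2-M_Z^2)+(2+\varepsilon)(4M_W^2+m_e^2),\\
F_2&=-\tfrac\varepsilon4m_h^2+(\tfrac32-\varepsilon)M_Z^2-(4-\varepsilon)M_W^2-\tfrac{2+3\varepsilon}4m_e^2.
\end{aligned}
$$
The agreement at $O(\varepsilon)$ tests the finite parts.

**The neutrino mass.** Take one generation with real $y$, mixing angle $\theta$ and tree-level masses $m_1\ll m_2$. Define $b_h=(1-m_h^2/m_2^2)^{-1}$, and $b_Z$ likewise. To the order needed, the hard part of the one-loop self-energy (cf. Ref. [14]) shifts the light mass by
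$$
\hbar\mathcal A(m_2)\sin^2\!\theta\cos^2\!\theta\left\{m_2\left[\frac{M^2}{2\rho}(b_h-b_Z)+dz\,b_Z\right]-m_1\left[\frac{M^2}{d\,\rho}(b_h^2+b_Z^2)+2z\frac{d-2}d\right]\right\}.
$$
Its $\rho^2$ term is
$$
\frac{\hbar\mathcal A\rho^2}{M^3}\left\{y^2\left[8\lambda^2+(6-4\varepsilon)z^2\right]-y^4\left[(12+5\varepsilon)\lambda+9z\right]+y^6\left(\tfrac52+\tfrac94\varepsilon\right)\right\}.
$$
After subtraction, this equals the one-loop $\rho^2$ term of $C_5\rho+2C_H\rho^2$ at $m^2=-2\lambda\rho$, with closed fermion loops omitted on both sides.

The finite parts from steps (g) and (h) rest on the derivation in Section 3.2 and are not tested by these comparisons.

## 4 Summary

We have extended the complete one-loop matching of the type-I seesaw model to dimension seven. Equations (11)–(14) give the coefficients of all twelve baryon-number-conserving dim-7 operators and the $O(M^{-3})$ correction to the Weinberg operator, for general flavor structure and heavy masses. The operators $O_1$, $O_B$, $O_{Td}$, $O_V$ and $O_D$ first appear at one loop, while the threshold contribution to the neutrino–photon dipole vanishes. These results supply the short-distance input for one-loop predictions of lepton-number-violating processes at $O(M^{-3})$, and the initial conditions for two-loop running at that order.
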